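# A short proof of the Gérard–Oulghazi–Wrochna theorem on pure Hadamard states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard, Oulghazi and Wrochna constructed and classified the pure regular Hadamard states of the Klein–Gordon field on spacetimes of bounded geometry. We give a short proof of their full theorem. It uses no fractional powers in the pseudodifferential calculus, no Egorov theorem, no auxiliary propagators and no Bogoliubov transformations. One coercivity inequality gives both the positivity of the state and its positive-frequency property. Conversely, the uncertainty relation forces that inequality, and the classification then follows from two entries of a $2\times2$ matrix identity.

## 1. Introduction

### Previous results

Pure Hadamard states exist on every globally hyperbolic spacetime, by the deformation argument of Fulling, Narcowich and Wald [FNW]. For compact Cauchy surfaces, Junker [J] constructed them by factorising the Klein–Gordon operator; see also [JS]. Gérard and Wrochna [GW1] treated the Cauchy surface $\mathbb R^d$ and described all pure Hadamard states with pseudodifferential Cauchy data.

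Gérard, Oulghazi and Wrochna [GOW, Theorem 1.2] extended the construction and the classification to bounded geometry. This is the theorem proved here. Gérard's monograph [G] presents the construction by the same method; see [Sc, §2.3.3] for a 2026 overview. Other existence proofs, such as [GW2, IS, FS, CS], do not address the uniform pseudodifferential form of the state or the classification. To my knowledge, the argument of [GOW, G] is the simplest previously available.

### What is new

The contribution is the proof. The table shows what replaces each tool of the earlier argument.

| Task | In [GOW] | Here |
|---|---|---|
| Constructing and inverting $b+b^*$ | Seeley's theorem in bounded geometry, obtained by checking the axioms of [ALNV] (§5.3) | Lax–Milgram (Lemma 1) |
| Regularity at all times | First-order propagators, the interaction picture and a uniform Egorov theorem (§§5.4, 6.4) | One Duhamel formula (Step 3) |
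| Positive frequency | The same parametrix and Egorov theorem | Integration by parts with $(b+\nu)^{-1}$ (Step 4) |
| Classification | Bogoliubov transformations, operator square roots and a system of operator equations (§7.4) | Cauchy–Schwarz and one row of $c^2=c$ (Lemma 2, Step 6) |

No result of [GOW] is used. The outside inputs are the standard facts (A)–(C) below, all of which are also background in [GOW].

Several ideas are borrowed. The Riccati equation and the associated change of variables come from [J, GW1, GOW]. Almost conserved projections, and integration by parts with a resolvent, are familiar from adiabatic theory; the former are used for Dirac fields in [GS]. The smoothness of the difference of two Hadamard two-point functions is due to Radzikowski [R]. A local form of the norm equivalence in Lemma 2 is due to Verch [V, Proposition 3.5].

## 2. Setting and statement

### The equation

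Let $(\Sigma,h_0)$ be a Riemannian manifold of bounded geometry, and let $I\ni0$ be an open interval. Call a function or tensor on $I\times\Sigma$ *uniformly smooth* if each of its derivatives, of order zero included, is bounded. Derivatives are taken in $t$ and in normal coordinates on balls of a fixed small radius, and the bounds must not depend on the ball.

The reduced Klein–Gordon operator is
$$P=\partial_t^2+r\,\partial_t+a(t),$$
with the following data:

- $h_t$ is a family of metrics on $\Sigma$, with $h_t$ and $h_t^{-1}$ uniformly smooth.
- $d\mathrm{vol}_{h_t}=\mu\,d\mathrm{vol}_{h_0}$ and $r=\dot\mu/\mu$.
- $a(t)$ is a second-order differential operator with uniformly smooth coefficients and principal symbol $|\xi|_t^2=\xi\cdot h_t^{-1}\xi$. It is symmetric for the scalar product $(\cdot|\cdot)_t$ of $L^2(d\mathrm{vol}_{h_t})$.

The appendix derives these properties from the geometric hypothesis of [GOW]. Adjoints at time $t$ refer to $(\cdot|\cdot)_t$.

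Put $D=-i\partial_t$. In terms of the Cauchy data $\psi=(u,Du)$, the equation $Pu=0$ reads $D\psi=A\psi$, and it conserves $(\psi|q\psi)_t$, where
$$A=\begin{pmatrix}0&1\\ a&ir\end{pmatrix},\qquad q=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $\pi_0,\pi_1$ be the projections onto the two components of $\psi$.

The characteristic set of $P$ is the union of $\mathcal N^\pm=\{(t,x,\tau,\xi):\tau=\pm|\xi|_t\ne0\}$. Following the bicharacteristics in $\mathcal N^\pm$ from time $s$ to time $t$ defines a bijection $\Phi^\pm(t,s)$ of $T^*\Sigma\setminus0$.

### Standard facts

**(A) The basic calculus** [Ko, Sh]. Let $\Delta$ be the Laplacian of $h_0$ and $H^m=(1-\Delta)^{-m/2}L^2$. Let $\Psi^{-\infty}$ consist of the operators bounded from $H^{-k}$ to $H^k$ for every $k$. Let $\Psi^m$ consist of the classical pseudodifferential operators of order $m$ with uniform symbol estimates, plus $\Psi^{-\infty}$. Write $\Psi^m_I=C_b^\infty(I;\Psi^m)$.

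Operators in $\Psi^m$ map $H^\sigma$ to $H^{\sigma-m}$. Products, adjoints and principal symbols obey the usual rules, and asymptotic sums exist. Hence uniformly elliptic operators have parametrices. All of this holds with the parameter $t$.

If two operators of the calculus differ by a smooth kernel, they differ by an element of $\Psi^{-\infty}$. Indeed, all homogeneous terms of their local symbols agree, and the remainders satisfy uniform estimates of arbitrarily negative order.

**(B) The Cauchy problem** [BGP], [DH, §6.5]. The evolution $U(t,s):\psi(s)\mapsto\psi(t)$ is defined on smooth data and has finite propagation speed. It satisfies $U(t,s)^*qU(t,s)=q$.

We write operators on $I\times\Sigma$ by their time kernels, as in $(Gv)(t)=\int G(t,s)v(s)\,ds$. The causal propagator $G=G_{\rm ret}-G_{\rm adv}$ is given by $iG(t,s)=\pi_0U(t,s)\pi_1^*$. Its singularities lie on light rays:
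$$\mathrm{WF}(G)'\subset\mathcal C^+\cup\mathcal C^-, \tag{1}$$
where $\mathcal C^\pm$ is the set of pairs of points on a common bicharacteristic in $\mathcal N^\pm$. We also use the basic rules for wave front sets under restriction, composition and elliptic regularity [H, Theorems 8.2.4, 8.2.14, 8.3.1].

**(C) States** [KW], [GW2, §2.1]. As in [GOW], states are gauge-invariant and quasi-free. A state is given by its two-point functions $\Lambda^\pm:C_c^\infty\to C^\infty$ on $I\times\Sigma$, subject to
$$\Lambda^\pm\ge0,\qquad\Lambda^+-\Lambda^-=iG,\qquad P\Lambda^\pm=\Lambda^\pm P=0.$$
Equivalently, it is given by its covariances at a time $t_0$. These are operators $\lambda^\pm:C_c^\infty(\Sigma;\mathbb C^2)\to C^\infty(\Sigma;\mathbb C^2)$ with
$$\lambda^\pm\ge0,\qquad\lambda^+-\lambda^-=q.$$
The correspondence is $\Lambda^\pm=K^*\lambda^\pm K$, where $Kv=\int U(t_0,s)\pi_1^*v(s)\,ds$ is the Cauchy datum of $iGv$.

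Put $\eta=\lambda^++\lambda^-$. The Kay–Wald criterion says that the state is pure if and only if
$$(f|\eta f)=\sup_{g\neq0}\frac{|(f|qg)|^2}{(g|\eta g)}\quad\text{for all }f, \tag{2}$$
where $f,g$ range over $C_c^\infty(\Sigma;\mathbb C^2)$.

### Definitions

Conservation of $q$ gives $(K^*f)(t)=\pi_0U(t,t_0)qf$. So every state satisfies
$$\Lambda^\pm(t,s)=\pm\pi_0U^\pm(t,s)\pi_1^*,\qquad U^\pm(t,s):=U(t,t_0)\,c^\pm\,U(t_0,s),\qquad c^\pm:=\pm q\lambda^\pm. \tag{3}$$
The equations $D_tU^\pm=A(t)U^\pm$ and $D_sU^\pm=-U^\pm A(s)$ give
$$\pi_1U^\pm=D_t\,\pi_0U^\pm,\qquad U^\pm\pi_0^*=-D_sU^\pm\pi_1^*-U^\pm\pi_1^*\,ir(s). \tag{4}$$
Thus every entry of $U^\pm$ arises by applying a differential operator to the kernel of $\Lambda^\pm$. The same holds for $U$ and $G$.

A state is *Hadamard* if $\mathrm{WF}(\Lambda^\pm)'\subset\mathcal N^\pm\times\mathcal N^\pm$. It is *regular at time $t$* if its covariances at that time, $\pm qU^\pm(t,t)$, have entries in $\bigcup_m\Psi^m$. It is *regular* if this holds for some $t$.

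A splitting $U=U^++U^-$ is a *microlocal decomposition* if:

1. $U^\pm(t,t')U^\pm(t',s)=U^\pm(t,s)$;
2. $U^\pm(t,s)^*\,q\,U^\mp(t,s)=0$;
3. $\mathrm{WF}(U^\pm(t,s))'=\{(\Phi^\pm(t,s)Y,\,Y):Y\in T^*\Sigma\setminus0\}$.

Call $T\in\Psi_I^m$ *coercive* if it is uniformly elliptic and, for some $\delta>0$,
$$\operatorname{Re}(f|T(t)f)_t\ge\delta\|f\|_{H^{m/2}}^2\quad\text{for all }f\text{ and }t.$$
We use the same word for a single operator at a fixed time. A *generator* is a coercive $b\in\Psi^1_I$ with principal symbol $|\xi|_t$ such that
$$R(b):=a-b^2+i\dot b+irb\in\Psi_I^{-\infty}.$$
In [GOW] the symbol and coercivity conditions are expressed by comparison with a square root of $a$ modulo smoothing operators. We never need that square root.

### The theorem

**Theorem.** *Fix $t_0\in I$.*

**(a)** *Generators exist.*

**(b)** *Let $b$ be a generator, and put $b^+=b$, $b^-=-b^*$. Then $\beta=(b^+-b^-)^{-1}$ exists in $\Psi_I^{-1}$. Set*
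$$\Pi^\pm=\begin{pmatrix}\mp\beta b^\mp&\pm\beta\\ \mp b^+\beta b^-&\pm b^\pm\beta\end{pmatrix},\qquad U^\pm(t,s)=U(t,t_0)\,\Pi^\pm(t_0)\,U(t_0,s).$$
*Then $U^\pm$ is a microlocal decomposition, and $\Lambda^\pm(t,s)=\pm\pi_0U^\pm(t,s)\pi_1^*$ are the two-point functions of a pure Hadamard state $\omega_b$. This state is regular at every time.*

**(c)** *Every pure regular Hadamard state equals $\omega_b$ for some generator $b$. The state determines $b(t_0)$.*

This contains [GOW, Theorem 1.2]. The sign $\mp$ printed there in the formula for $\Lambda^\pm$ is a misprint. The detailed statement in [GOW, §7.3] has $\pm$, as positivity requires.

## 3. Two lemmas

**Lemma 1.** *A coercive $T\in\Psi^m_I$ has an inverse in $\Psi_I^{-m}$. The same holds for a single operator.*

*Proof.* By Lax–Milgram, $T(t):H^{m/2}\to H^{-m/2}$ has a uniformly bounded inverse. Its time derivatives are bounded too, since $\partial_tT^{-1}=-T^{-1}\dot TT^{-1}$. If $Q\in\Psi_I^{-m}$ is a parametrix, then
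$$T^{-1}=Q+(1-QT)Q+(1-QT)\,T^{-1}(1-TQ).$$
The last two terms lie in $\Psi_I^{-\infty}$. ∎

Let $\mathcal H=H^{1/2}\oplus H^{-1/2}$. The matrix $q$ is an isomorphism from $\mathcal H$ onto its dual $\mathcal H'=H^{-1/2}\oplus H^{1/2}$.

**Lemma 2.** *Suppose the covariances $\lambda^\pm$ of a state are bounded forms on $\mathcal H$. Then $(f|\eta f)\ge\delta\|f\|_{\mathcal H}^2$ for some $\delta>0$. Moreover, the state is pure if and only if $c^+=q\lambda^+$ is a projection.*

*Proof.* Since $q=\lambda^+-\lambda^-$ and $\lambda^\pm\geq0$, Cauchy–Schwarz gives the uncertainty relation
$$|(f|qg)|\le(f|\eta f)^{1/2}(g|\eta g)^{1/2}\le C\,(f|\eta f)^{1/2}\|g\|_{\mathcal H}.$$
Taking the supremum over $\|g\|_{\mathcal H}=1$ proves the lower bound.

Hence $\eta:\mathcal H\to\mathcal H'$ is invertible. As $C_c^\infty$ is dense in $\mathcal H$, the supremum in (2) equals $(qf|\eta^{-1}qf)$. Purity therefore means $\eta=q\eta^{-1}q$, that is, $(q\eta)^2=1$. Finally, $q\eta=2c^+-1$. ∎

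## 4. Proof of the theorem

### Step 1. Generators exist

Choose any $b_0\in\Psi_I^1$ with principal symbol $|\xi|_t$. Then $R(b_0)\in\Psi_I^1$.

Suppose $b_j$ has the same principal symbol and $R(b_j)\in\Psi_I^{1-j}$, with principal symbol $\rho_j$. Choose $e_j\in\Psi_I^{-j}$ with principal symbol $\rho_j/(2|\xi|_t)$, and put $b_{j+1}=b_j+e_j$. Then
$$R(b_{j+1})=\big(R(b_j)-b_je_j-e_jb_j\big)-e_j^2+i\dot e_j+ire_j\in\Psi_I^{-j}.$$
An asymptotic sum $b\sim b_0+\sum_je_j$ therefore has $R(b)\in\Psi_I^{-\infty}$. Adding an element of $\Psi_I^{-\infty}$ to $b$ preserves this property.

To obtain coercivity, choose $Z\in\Psi_I^{1/2}$ with principal symbol $|\xi|_t^{1/2}$. Then $b-Z^*Z\in\Psi_I^0$, and $Z$ has a parametrix. So there are $\delta,\kappa>0$ with
$$\operatorname{Re}(f|bf)_t\ge2\delta\|f\|_{H^{1/2}}^2-\kappa\|f\|_{L^2}^2.$$
Let $E$ be the spectral projection of $1-\Delta$ for the interval $[0,(\kappa/\delta)^2]$. By the definition of the Sobolev spaces, $E\in\Psi^{-\infty}$ and
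$$\kappa\|f\|^2_{L^2}\le\delta\|f\|_{H^{1/2}}^2+\kappa(f|Ef)_0.$$
Since $(f|Ef)_0=(f|\mu^{-1}Ef)_t$, the family $b+\kappa\mu^{-1}E$ is a generator. This proves (a).

### Step 2. The state and its purity

Let $b$ be any generator. The family $b^+-b^-=b+b^*$ is symmetric and coercive. By Lemma 1, its inverse $\beta\ge0$ lies in $\Psi_I^{-1}$. Hence
$$J=\begin{pmatrix}1&1\\b^+&b^-\end{pmatrix}\quad\text{has the inverse}\quad J^{-1}=\beta\begin{pmatrix}-b^-&1\\b^+&-1\end{pmatrix}.$$
Let $p^+=\operatorname{diag}(1,0)$ and $p^-=\operatorname{diag}(0,1)$. Using $b^+\beta b^-=b^-+b^-\beta b^-=b^-\beta b^+$, we find
$$\Pi^\pm=Jp^\pm J^{-1}=\pm\begin{pmatrix}1\\b^\pm\end{pmatrix}\beta\begin{pmatrix}-b^\mp&1\end{pmatrix}. \tag{5}$$
So $\Pi^\pm$ are complementary projections.

Define $\lambda^\pm=\pm q\Pi^\pm(t_0)$. Then $\lambda^+-\lambda^-=q$. Since $(b^\pm)^*=-b^\mp$, formula (5) at time $t_0$ gives
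$$(f|\lambda^\pm f)=\big(f_1-b^\mp f_0\,\big|\,\beta(f_1-b^\mp f_0)\big)\ge0.$$
Thus $\lambda^\pm$ define a state $\omega_b$, and by (3) its two-point functions are the stated ones. The forms $\lambda^\pm$ are bounded on $\mathcal H$, so $\omega_b$ is pure by Lemma 2.

Property 1 of a microlocal decomposition holds because $\Pi^\pm$ are projections. Since $q\Pi^\pm$ is symmetric, we have $(\Pi^\pm)^*q\Pi^\mp=q\Pi^\pm\Pi^\mp=0$. Property 2 follows by conservation of $q$.

### Step 3. Regularity at every time

Let $\dagger$ denote the adjoint for $(\cdot|\cdot)_0$. Differentiating $b^*=\mu^{-1}b^\dagger\mu$ gives $\partial_t(b^*)=(\dot b)^*+[b^*,r]$. Hence $R(-b^*)=R(b)^*$, and both $R(b^\pm)$ lie in $\Psi_I^{-\infty}$.

Direct computation gives
$$(D-A)\begin{pmatrix}1\\b^\pm\end{pmatrix}=\begin{pmatrix}1\\b^\pm\end{pmatrix}(D-b^\pm)-\begin{pmatrix}0\\R(b^\pm)\end{pmatrix}.$$
Therefore
$$D-A=J(D-B)J^{-1},\qquad B-\operatorname{diag}(b^+,b^-)\in\Psi_I^{-\infty}. \tag{6}$$

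This first yields the usual energy estimate. For $k\in\mathbb Z$, the operator $L=(1-\Delta)^k$ lies in $\Psi^{2k}$, by Lemma 1 when $k<0$. If $\psi$ is a solution with data in $C_c^\infty$, then $w=J^{-1}\psi$ solves $Dw=Bw$. The principal symbol of $B$ is real and diagonal, so $LB-B^\dagger L\in\Psi_I^{2k}$. Thus
$$\Big|\frac{d}{dt}\|w\|_{H^k}^2\Big|=\big|(w|(LB-B^\dagger L)w)_0\big|\le C_k\|w\|_{H^k}^2.$$
Now $J$ is an isomorphism from $H^k\oplus H^k$ onto $H^k\oplus H^{k-1}$. By Gronwall's inequality and density,
$$U(t,s)\text{ is bounded on }H^k\oplus H^{k-1}\text{ for all }k\in\mathbb Z,\text{ locally uniformly in }(t,s). \tag{7}$$

Next, (5) and (6) give
$$W^\pm:=[D-A,\Pi^\pm]=-J[B,p^\pm]J^{-1}\in\Psi_I^{-\infty}.$$
Differentiate $U(t,t')\Pi^\pm(t')U(t',s)$ in $t'$ and integrate from $t_0$ to $t$:
$$\Pi^\pm(t)U(t,s)-U^\pm(t,s)=i\int_{t_0}^tU(t,t')W^\pm(t')U(t',s)\,dt'\ \in\ C^\infty(I^2;\Psi^{-\infty}). \tag{8}$$
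The membership follows from (7), because each time derivative of $U$ only produces a factor $A$.

Setting $s=t$ gives $U^\pm(t,t)-\Pi^\pm(t)\in\Psi^{-\infty}$. So $\omega_b$ is regular at every time.

### Step 4. The Hadamard condition

The row $\begin{pmatrix}-b^\pm&1\end{pmatrix}$ annihilates $\Pi^\pm$, by (5). Hence (4) and (8) give
$$S^\pm:=(D_t-b^\pm(t))\Lambda^\pm(t,s)=\pm\begin{pmatrix}-b^\pm(t)&1\end{pmatrix}U^\pm(t,s)\pi_1^*\ \in\ C^\infty(I^2;\Psi^{-\infty}).$$

We claim that, for every $\chi\in C_c^\infty(I)$ and every $n$,
$$\Big\|\int e^{\pm i\nu t}\chi(t)\Lambda^\pm(t,s)\,dt\Big\|=O(\nu^{-n})\qquad(\nu\to+\infty), \tag{9}$$
locally uniformly in $s$. In this step, norms are operator norms on $L^2$ and integrals are taken in the strong sense.

Consider the upper sign. For $\nu\ge1$, the resolvent $X=(b+\nu)^{-1}$ exists by Lemma 1. Since $\operatorname{Re}(f|(b+\nu)f)_t\ge\nu(f|f)_t$, we have $\|X\|=O(\nu^{-1})$. Consequently
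$$(\partial_t^jb)X=(\partial_t^jb)\,b^{-1}(1-\nu X)=O(1).$$
Repeated use of $\dot X=-X\dot bX$ now shows that every time derivative of $X$ is $O(\nu^{-1})$.

Define $Y_0=\chi$ and $Y_{n+1}=i\partial_t(Y_nX)$. Then $Y_n$ is supported in $\operatorname{supp}\chi$, and it is $O(\nu^{-n})$ together with each of its derivatives. Insert the identity $\Lambda^+=X(D+\nu)\Lambda^+-XS^+$ and integrate by parts:
$$\int e^{i\nu t}Y_n\Lambda^+\,dt=\int e^{i\nu t}Y_{n+1}\Lambda^+\,dt-\int e^{i\nu t}Y_nXS^+\,dt.$$
The last integral is $O(\nu^{-\infty})$, because each derivative of $Y_nXS^+$ is bounded uniformly in $\nu$. By (7), $\Lambda^+(t,s)$ is locally bounded on $L^2$. Iterating the identity proves (9).

For the lower sign, replace $(D,b,e^{i\nu t})$ by $(-D,b^*,e^{-i\nu t})$.

Now localise the kernel of $\Lambda^\pm$ by a product of cutoffs in coordinate charts. Localised plane waves on $\Sigma$ have bounded $L^2$ norms. So by (9), the Fourier transform of the localised kernel decays rapidly as $\tau\to\mp\infty$, uniformly in all other covariables. Hence $\pm\tau\ge0$ on $\mathrm{WF}(\Lambda^\pm)'$.

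Write $(\tau',\xi')$ for the covariables in the second factor. As $\Lambda^\pm$ is Hermitian, also $\pm\tau'\ge0$ on this set. As $P\Lambda^\pm=\Lambda^\pm P=0$, we have $|\tau|=|\xi|_t$ and $|\tau'|=|\xi'|_s$ there, so $\tau$ and $\tau'$ cannot both vanish. The sets $\mathrm{WF}(\Lambda^+)'$ and $\mathrm{WF}(\Lambda^-)'$ are therefore disjoint.

Since $\Lambda^+-\Lambda^-=iG$, each of them lies in $\mathrm{WF}(G)'$. By (1) and the sign of $\tau$,
$$\mathrm{WF}(\Lambda^\pm)'\subset\mathcal C^\pm\subset\mathcal N^\pm\times\mathcal N^\pm. \tag{10}$$
So $\omega_b$ is Hadamard.

### Step 5. The wave front set of $U^\pm(t,s)$

By (4), the bound (10) holds for every entry of $U^\pm$. Restriction to fixed $(t,s)$ is allowed because $\xi,\xi'\ne0$ on $\mathcal C^\pm$. It shows that $\mathrm{WF}(U^\pm(t,s))'$ lies in the graph of $\Phi^\pm(t,s)$. In the same way, (1) shows that $\mathrm{WF}(U(s,t))'$ lies in the union of the graphs of $\Phi^+(s,t)$ and $\Phi^-(s,t)$.

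We have $U^\pm(t,t)=U^\pm(t,s)U(s,t)$, and $U(s,t)$ is properly supported. Hence
$$\mathrm{WF}(U^\pm(t,t))'\subset\mathrm{WF}(U^\pm(t,s))'\circ\mathrm{WF}(U(s,t))'.$$
The left side contains the whole diagonal, since one entry of $U^\pm(t,t)$ is the elliptic operator $\pm\beta(t)$ modulo $\Psi^{-\infty}$. So every point of $T^*\Sigma\setminus0$ occurs as a first component in $\mathrm{WF}(U^\pm(t,s))'$. This set is therefore the whole graph of the bijection $\Phi^\pm(t,s)$. This is property 3, and (b) is proved.

### Step 6. The classification

Fix a generator $b$. Let $\tilde\omega$ be a pure Hadamard state that is regular at a time $t_1$. Objects with a tilde belong to $\tilde\omega$, and those without belong to $\omega_b$.

The kernel $\tilde\Lambda^+-\Lambda^+=\tilde\Lambda^--\Lambda^-$ has its primed wave front set in both $\mathcal N^+\times\mathcal N^+$ and $\mathcal N^-\times\mathcal N^-$. It is therefore smooth. By (4), $\tilde U^\pm(t_1,t_1)-U^\pm(t_1,t_1)$ has a smooth kernel, so it lies in $\Psi^{-\infty}$ by (A). Conjugating with $U(t_0,t_1)$ and using (7), we get
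$$\tilde\lambda^\pm-\lambda^\pm\in\Psi^{-\infty}. \tag{11}$$
In particular, Lemma 2 applies to $\tilde\omega$.

Let $\tilde\beta$ be the common lower right entry of $\tilde\lambda^+$ and $\tilde\lambda^-$. It is symmetric, and by (11) it is elliptic of order $-1$. The lower bound of Lemma 2, applied to $f=(0,f_1)$, says that $\tilde\beta$ is coercive. By Lemma 1, $\tilde\beta^{-1}\in\Psi^1$.

We may therefore write the upper right entry of $\tilde\lambda^+$ as $\tilde b\tilde\beta$, with $\tilde b\in\Psi^1$. Then
$$\tilde\lambda^+=\begin{pmatrix}\alpha&\tilde b\tilde\beta\\ \tilde\beta\tilde b^*&\tilde\beta\end{pmatrix},\qquad\tilde c^+=\begin{pmatrix}\tilde\beta\tilde b^*&\tilde\beta\\ \alpha&\tilde b\tilde\beta\end{pmatrix}.$$
The right column of $\lambda^+$ has entries $b\beta$ and $\beta$, taken at $t_0$. So (11) gives $e:=\tilde b-b(t_0)\in\Psi^{-\infty}$.

By Lemma 2, purity means $(\tilde c^+)^2=\tilde c^+$. The first row of this identity reads
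$$\tilde\beta\tilde b^*\tilde\beta\tilde b^*+\tilde\beta\alpha=\tilde\beta\tilde b^*,\qquad\tilde\beta(\tilde b^*+\tilde b)\tilde\beta=\tilde\beta.$$
The second equation gives $\tilde b+\tilde b^*=\tilde\beta^{-1}$. The first then gives $\alpha=\tilde b\tilde\beta\tilde b^*$. Thus $\tilde c^+$ is exactly the matrix $\Pi^+$ built from $\tilde b$, and $\tilde c^-=1-\tilde c^+$ is the corresponding $\Pi^-$.

It remains to extend $\tilde b$ to a generator. The operator $\tilde b$ is coercive at $t_0$: with $g=\tilde\beta^{-1}f$,
$$2\operatorname{Re}(f|\tilde bf)_{t_0}=(g|\tilde\beta g)_{t_0}\ge\delta\|g\|_{H^{-1/2}}^2\ge\delta'\|f\|_{H^{1/2}}^2.$$
By continuity, $b(t)+e$ is uniformly coercive for $t$ in a neighbourhood of $t_0$. Choose $\chi\in C_c^\infty(I;[0,1])$ supported there, with $\chi(t_0)=1$. Then
$$b+\chi e=(1-\chi)\,b+\chi\,(b+e)$$
is coercive, by convexity. It differs from $b$ by an element of $\Psi_I^{-\infty}$, so it is a generator. Its value at $t_0$ is $\tilde b$, hence $\tilde\omega=\omega_{b+\chi e}$.

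Finally, the right column of $\lambda^+$ determines $b(t_0)=(b\beta)\beta^{-1}$. This proves (c). ∎

**Remark.** Step 6 also shows that $\omega_b\mapsto b(t_0)$ is a bijection from the pure regular Hadamard states onto the coercive elements of one coset of $\Psi^{-\infty}$ in $\Psi^1$.

## Appendix. From the geometric hypothesis to the reduced equation

The theorem of [GOW] is stated for the reduced equation. For completeness we verify, following their reduction, that this equation has the properties listed in Section 2.

Their hypothesis concerns the operator $-\Box_g+V$ on a spacetime of dimension $d+1$ with a spacelike Cauchy surface $\Sigma$. There is a reference Riemannian metric $\hat g$ of bounded geometry. Thus each point is the centre of a chart onto the unit ball in which $\hat g$ and $\hat g^{-1}$ satisfy uniform $C^\infty$ bounds. The assumptions are:

- Near $\Sigma$, $g=\Omega^2\tilde g$, where $\tilde g$, $\tilde g^{-1}$, $d\ln\Omega$ and $\Omega^2V$ satisfy uniform $C^\infty$ bounds in these charts.
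- In these charts, $\Sigma$ is the graph of a function satisfying such bounds.
- The future $\tilde g$-unit normal $n$ of $\Sigma$ has bounded $\hat g$-length.

As in [GOW], the neighbourhood of $\Sigma$ is taken to be the tube constructed below.

Straighten the graphs, so that $\Sigma=\{x^0=0\}$ in uniform charts centred on $\Sigma$. The covector $\tilde gn=\pm|\tilde g^{00}|^{-1/2}dx^0$ is bounded, so $|n^0|=|\tilde g^{00}|^{1/2}$ is bounded below. Hence $n$ satisfies uniform $C^\infty$ bounds and is uniformly transverse to $\Sigma$.

Let $F(t,y)=\exp_y^{\tilde g}(t\,n(y))$. By ODE estimates and the inverse function theorem, $F$ is a diffeomorphism on a neighbourhood of fixed size of each point $(0,y)$, with uniform bounds on $F$ and its inverse. Two normal geodesics that meet within time $\varepsilon$ start at $\hat g$-distance $O(\varepsilon)$, hence in one such neighbourhood. So $F$ is injective on $I\times\Sigma$ for $I=(-\varepsilon,\varepsilon)$ and $\varepsilon$ small.

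The Gauss lemma gives $F^*\tilde g=-dt^2+h_t$. The bounds on $F$ give uniform $C^\infty$ bounds on $h_t$ and $h_t^{-1}$ in the charts. In particular, the curvature of $h_0$ is bounded with all derivatives. The same ODE estimates, applied to $\exp^{h_0}$, bound the injectivity radius below and transfer the bounds to normal coordinates.

Finally, put $\theta=\Omega^{(d-1)/2}$. The identity $\Box_gu=\Omega^{-2}\theta^{-2}\operatorname{div}_{\tilde g}(\theta^2\nabla_{\tilde g}u)$ gives
$$\Omega^2\theta\,(-\Box_g+V)\,\theta^{-1}=\partial_t^2+r\partial_t-\Delta_{h_t}+\Omega^2V+\Box_{\tilde g}\ln\theta+\tilde g^{-1}(d\ln\theta,d\ln\theta).$$
The last three terms are real, uniformly smooth functions. So this operator has the form required in Section 2.
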